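\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dtau}{\,\mathrm{d}\tau}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the global well-posedness of an asymptotic Darcy model:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Granero-Belinch\'on and Scrobogna that their
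quadratic model of free boundary Darcy flow is globally well-posed for data in
$H^{3/2+\eps}$ that are small in $H^{3/2}$. The proof rests on two elementary inequalities
for the Fourier coefficients and gives an explicit constant, independent of $\eps$.
Their three other global theorems follow from the same inequalities.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A free boundary problem with a nearly flat interface is often replaced by the first terms
of its expansion in the slope. For the one-phase Muskat problem, which describes a fluid
moving through a porous medium, Granero-Belinch\'on and Scrobogna \cite{GS1} carried this
expansion to second order and obtained
\begin{equation}\label{AD}\tag{AD$_\nu$}
\partial_t f+Lf=\partial_x\big([\cH,f]Lf\big),\qquad L=\Lambda+\nu\Lambda^3,
\qquad f|_{t=0}=f_0 .
\end{equation}
Here $\cH$ and $\Lambda$ are the Fourier multipliers $-i\operatorname{sgn}k$ and $|k|$,
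$[\cH,f]h=\cH(fh)-f\cH h$, and $\nu\ge0$ measures surface tension. Without surface tension
the equation is
\begin{equation}\label{AD0}\tag{AD$_0$}
\partial_t f+\Lambda f=\Lambda(f\Lambda f)+\partial_x(f\partial_xf),\qquad f|_{t=0}=f_0 .
\end{equation}

The same authors studied the Cauchy problem in \cite{GS}. Their principal result,
\cite[Theorem 2.4]{GS}, is the global well-posedness of \eqref{AD0} for data that are small
in $H^{3/2}$ and may be large in $H^{3/2+\eps}$. It is a counterpart of a theorem of
C\'ordoba and Lazar \cite{CL} on the Muskat problem. The proof in \cite{GS}, the only one
we know, uses a paraproduct decomposition, commutator estimates, coupled energy
inequalities in two Sobolev spaces, a further energy estimate for $\partial_tf$, a local
theory for analytic data, and compactness. We show that none of these is needed.

Several of our ingredients have precedents. It is observed in \cite{GS} that the commutator
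in \eqref{AD} only moves mass to lower frequencies, and this is used there to bound the
Wiener norms $A^0$ and $A^1$. Scrobogna \cite{S} used the same observation in a short fixed
point argument in $H^{3/2}$ for the third order equation without gravity. Wiener space
results for related elastic models are in \cite{AG}. For the Muskat problem itself,
controlling higher regularity by a small Wiener norm goes back to Constantin, C\'ordoba,
Gancedo and Strain \cite{CCGS}. Gancedo, Garc\'ia-Ju\'arez, Patel and Strain \cite{GGPS}
obtain Sobolev estimates in this way and prove uniqueness in a weaker Wiener norm.
Polynomial solutions are classical in Hele-Shaw flow \cite{Gu}, and Lin \cite{Lin} uses them
to approximate general solutions. Finally, combining stability in a weak norm with uniform
control of high frequencies is an idea in the tradition of Bona and Smith \cite{BS}. No
result of these papers is used in our proofs.

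\subsection{Functional spaces}

Functions are real valued, are defined on $\bT=\bR/2\pi\bZ$, and have mean zero; the mean
is conserved by \eqref{AD}. We keep the normalizations of \cite{GS}:
\[
\hat f(k)=\frac1{\sqrt{2\pi}}\int_\bT f e^{-ikx}\,\mathrm{d}x,\qquad
\norm{f}_{A^s}=\sum_{k\ne0}|k|^s|\hat f(k)|,\qquad
\norm{f}_{H^s}^2=\sum_{k\ne0}|k|^{2s}|\hat f(k)|^2 .
\]
By Cauchy--Schwarz, $H^s\subset A^r$ when $s>r+\frac12$. For $K\ge1$ let $P_K$ be the
projection onto the frequencies $|k|\ge K$, and put
\[
\theta(f)=\frac{\norm{f}_{A^1}}{\sqrt{2\pi}},\qquad \theta_0=\theta(f_0).
\]
A \emph{solution} on $[0,T]$ is a function $f\in L^\infty(0,T;A^1)$, with
$\nu f\in L^1(0,T;A^2)$, that satisfies the equation in the sense of distributions. In this
class the series giving the Fourier coefficients of the products converge absolutely, and
each $\hat f(k)$ is absolutely continuous in time. Differential inequalities are understood
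almost everywhere.

\subsection{A word on scaling}

The scaling $f\mapsto\lambda^{-1}f(\lambda x,\lambda t)$ of \eqref{AD0} makes both $A^1$ and
$H^{3/2}$ critical, and neither space contains the other. However,
\[
\norm{f}_{A^1}^2\le C_\eps\norm{f}_{H^{3/2}}\norm{f}_{H^{3/2+\eps}},
\]
and the hypothesis of \cite[Theorem 2.4]{GS} turns out to make this product small. So the
data in that theorem already satisfy $\theta_0<1$. It is therefore enough to show that this
condition alone propagates Sobolev regularity.

\section{Main results \& Discussion}

\subsection{Results for the gravity driven case \eqref{AD0}}

We begin with data in the Wiener space.

\begin{theorem}\label{thm:A}
Let $f_0\in A^1$ with $\theta_0<1$. Then \eqref{AD0} has a solution $f\in C(\bR_+;A^1)$ with
\begin{equation}\label{eq:A}
\norm{f(t)}_{A^1}+(1-\theta_0)\int_0^t\norm{f}_{A^2}\dtau\le\norm{f_0}_{A^1},\qquad
\norm{f(t)}_{A^0}\le e^{-(1-\theta_0)t}\norm{f_0}_{A^0}.
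\end{equation}
For every $T>0$ it is unique in $C([0,T];A^1)$, and also in
$L^\infty(0,T;A^1)\cap L^1(0,T;A^2)$. If in addition $f_0\in H^s$ with $s\ge0$, then
$f\in C(\bR_+;H^s)$ and
\begin{equation}\label{eq:H}
\norm{f(t)}_{H^s}^2+2(1-\theta_0)\int_0^t\norm{f}_{H^{s+1/2}}^2\dtau\le\norm{f_0}_{H^s}^2 .
\end{equation}
The map $f_0\mapsto f$ is continuous from $\{f_0\in X:\theta_0<1\}$ to $C([0,T];X)$, for
$X=A^1$ and for $X=A^1\cap H^s$.
\end{theorem}

The next statement is our main goal. It is \cite[Theorem 2.4]{GS} with an explicit constant.

\begin{theorem}\label{thm:main}
Let $\eps>0$ and let $f_0\in H^{3/2+\eps}$ satisfy
\begin{equation}\label{eq:small}
\norm{f_0}_{H^{3/2}}<\min\left\{1,\
\frac{\eps^2}{40\,\big(\norm{f_0}_{H^{3/2+\eps}}\log\norm{f_0}_{H^{3/2+\eps}}+1\big)^2}\right\}.
\end{equation}
Then \eqref{AD0} has a global solution such that, for all $T>0$ and $0\le\vartheta<\frac12$,
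\[
f\in C^{0,\frac12-\vartheta}\big([0,T];H^{1+\vartheta(\eps+1)}\big)\cap
C\big([0,T];H^{3/2+\eps}\big)\cap L^2\big(0,T;H^{2+\eps}\big).
\]
It is unique in $L^\infty(0,T;H^{3/2+\eps})$, and it depends continuously, in
$C([0,T];H^{3/2+\eps})$, on $f_0\in H^{3/2+\eps}$.
\end{theorem}

\subsection{Results for the gravity-capillary driven case \eqref{AD}}

Surface tension does not change the size condition.

\begin{theorem}\label{thm:Anu}
Let $\nu>0$ and $f_0\in A^1$ with $\theta_0<1$. Then \eqref{AD} has a solution
$f\in C(\bR_+;A^1)\cap L^1(\bR_+;A^4)$ with
\[
\norm{f(t)}_{A^1}+(1-\theta_0)\int_0^t\norm{Lf}_{A^1}\dtau\le\norm{f_0}_{A^1},\qquad
\norm{f(t)}_{A^0}\le e^{-(1-\theta_0)(1+\nu)t}\norm{f_0}_{A^0}.
\]
For every $T>0$ it is unique in $C([0,T];A^1)\cap L^1(0,T;A^2)$, and also in
$L^\infty(0,T;A^1)\cap L^1(0,T;A^4)$. If in addition $f_0\in H^s$ with $s\ge\frac12$, then
$f\in C(\bR_+;H^s)$ and
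\begin{equation}\label{eq:Hnu}
\norm{f(t)}_{H^s}^2+2(1-\theta_0)\int_0^t\|L^{1/2}f\|_{H^s}^2\dtau\le\norm{f_0}_{H^s}^2 .
\end{equation}
The dependence on $f_0$ is continuous in the sense of Theorem \ref{thm:A}.
\end{theorem}

\begin{theorem}\label{thm:H2}
Let $\nu>0$ and $\norm{f_0}_{H^2}\le\frac12$. Then \eqref{AD} has a unique solution in
$C(\bR_+;H^2)\cap L^2(\bR_+;H^{7/2})$, and
\[
\norm{f(t)}_{H^2}^2+\int_0^t\Big(\nu\|\Lambda^{3/2}f\|_{H^2}^2
+\|\Lambda^{1/2}f\|_{H^2}^2\Big)\dtau\le\norm{f_0}_{H^2}^2 .
\]
\end{theorem}

\subsection{Discussion}

These statements contain all four global theorems of \cite{GS}. Theorems \ref{thm:A} and
\ref{thm:Anu} imply Theorems 2.3 and 2.5 there, whose hypothesis is
$\norm{f_0}_{A^1}<\frac12$, because $\theta_0\le\norm{f_0}_{A^1}$. Those theorems are phrased
with spaces of measures $\mathcal M(\bR_+;A^r)$. For a function in $L^\infty(\bR_+;A^1)$,
being a finite $A^r$-valued measure is the same as lying in $L^1(\bR_+;A^r)$, as one sees by
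keeping finitely many modes and using monotone convergence. Theorem \ref{thm:H2} is
\cite[Theorem 2.7]{GS}, with the factor $\min\{1,\nu^{-1/4}\}$ removed from the hypothesis.

Section \ref{sec:gravity} is the whole proof of Theorem \ref{thm:main}. Section
\ref{sec:cap} adds surface tension. The remaining theorem of \cite{GS}, a local result for
analytic data, plays no role in either. Appendix \ref{app} explains why it needs a
correction.

\section{Gravity driven system \eqref{AD0}}\label{sec:gravity}

\subsection{Two inequalities for the Fourier coefficients}

Write $f=\sum_k u_ke^{ikx}$, so that $u_0=0$, $u_{-k}=\overline{u_k}$ and
\[
\theta(f)=2\sum_{m\ge1}m|u_m|,\qquad \norm{f}_{H^s}^2=4\pi\sum_{k\ge1}k^{2s}|u_k|^2 .
\]
If $h=\sum_{j\neq0} h_je^{ijx}$, the coefficient of $e^{ikx}$ in
$\partial_x([\cH,f]h)=\Lambda(fh)-\partial_x(f\cH h)$ is
\begin{equation}\label{eq:symbol}
\sum_{j\neq 0}\big(|k|-k\operatorname{sgn}j\big)u_{k-j}h_j
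=2k\sum_{m\ge1}h_{-m}u_{k+m}\qquad(k\ge1).
\end{equation}
From now on all sums run over positive integers. Taking $h=\Lambda f$, we see that
\eqref{AD0} is the system
\begin{equation}\label{eq:sys}
\dot u_k+ku_k=2k\sum_m m\,\overline{u_m}\,u_{k+m},\qquad k\ge1 .
\end{equation}

Two facts can be read off. First, if $u_k=0$ for all $k>N$, then the right-hand side
vanishes for $k>N$. A trigonometric polynomial $f_0$ therefore launches an exact solution,
given by an ordinary differential equation in $\mathbb C^N$. We call it a \emph{polynomial
solution}. Second,
\[
|\dot u_k|\le k|u_k|+\sum_m 2m|u_m|\,(k+m)|u_{k+m}| .
\]
Shifting a sequence to the left does not increase an $\ell^1$ or $\ell^2$ norm with
nondecreasing weight. Hence every solution satisfies
\begin{equation}\label{eq:dt}
\norm{\partial_tf}_Y\le\big(1+\theta(f)\big)\norm{\Lambda f}_Y,
\qquad Y=A^r\text{ or }H^r,\quad r\ge0 .
\end{equation}

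We also use that $\dot z+\lambda z=F$, with $\lambda$ real, implies
$\ddt|z|+\lambda|z|\le|F|$.

\begin{lemma}\label{lem:mono}
Let $f$ be a polynomial solution, $p\in\{1,2\}$, and $(w_k)$ a nonnegative nondecreasing
sequence. Then
\begin{equation}\label{eq:mono}
\frac1p\ddt\sum_kw_k|u_k|^p+\big(1-\theta(f)\big)\sum_kkw_k|u_k|^p\le0 .
\end{equation}
If $\theta_0<1$, then $f$ is global and $\theta(f(t))\le\theta_0$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:sys},
\[
\frac1p\ddt\sum_kw_k|u_k|^p+\sum_kkw_k|u_k|^p
\le\sum_m2m|u_m|\sum_kkw_k|u_k|^{p-1}|u_{k+m}| .
\]
Since $kw_k\le(k+m)w_{k+m}$, H\"older's inequality bounds the inner sum by
$\sum_kkw_k|u_k|^p$. This proves \eqref{eq:mono}. The choice $p=1$, $w_k=k$ shows that
$\theta(f)$ does not increase while it is less than $1$. So if $\theta_0<1$, it stays at most
$\theta_0$, and the solution of the ordinary differential equation is bounded, hence global.
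\end{proof}

\begin{lemma}\label{lem:stab}
Let $f,g$ be solutions on $[0,T]$ with $\theta(g)\le R$ and $\theta(f)+\theta(P_Kg)\le1$
throughout. Then
\[
\norm{f(t)-g(t)}_{A^{-1}}\le e^{KRt}\norm{f(0)-g(0)}_{A^{-1}} .
\]
\end{lemma}

\begin{proof}
Let $v_k$ be the coefficients of $g$ and $d_k=u_k-v_k$. Subtract the two systems, using
$\overline{u_m}u_n-\overline{v_m}v_n=\overline{u_m}d_n+\overline{d_m}v_n$ with $n=k+m$.
Dividing by $k$ and summing gives
\begin{equation}\label{eq:diff}
\ddt\sum_k\frac{|d_k|}k+\sum_k|d_k|
\le2\sum_{m<n}m\big(|u_m||d_n|+|d_m||v_n|\big)
\le\sum_k\big(\theta(f)+\theta(P_kg)\big)|d_k| .
\end{equation}
All these series are integrable in time, which justifies the summation. On the right, the
terms with $k\ge K$ are absorbed by the corresponding terms on the left. For $k<K$ we absorb
$\theta(f)|d_k|$ in the same way and use $\theta(P_kg)|d_k|\le KR|d_k|/k$. Gr\"onwall's
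lemma concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\subsubsection*{Step 1: a priori estimates}
Let $f$ be a polynomial solution with $\theta(f(0))\le\theta_0<1$. Apply Lemma
\ref{lem:mono} with $p=1$, $w_k=k\mathbf 1_{k\ge K}$, and with $p=2$,
$w_k=k^{2s}\mathbf 1_{k\ge K}$. For every $K\ge1$ we get
\begin{align}
\norm{P_Kf(t)}_{A^1}+(1-\theta_0)\int_0^t\norm{P_Kf}_{A^2}\dtau
&\le\norm{P_Kf(0)}_{A^1},\label{eq:tailA}\\
\norm{P_Kf(t)}_{H^s}^2+2(1-\theta_0)\int_0^t\norm{P_Kf}_{H^{s+1/2}}^2\dtau
&\le\norm{P_Kf(0)}_{H^s}^2.\label{eq:tailH}
\end{align}
The choice $p=1$, $w_k=1$ gives the decay in $A^0$, since
$\norm{f}_{A^1}\ge\norm{f}_{A^0}$.

\subsubsection*{Step 2: Passing to the limit}
Let $f^N$ be the polynomial solution issued from the $N$th Fourier partial sum of $f_0$.
Let $X=A^1$, or $X=A^1\cap H^s$ if $f_0\in H^s$. By Step 1, $\theta(f^N)\le\theta_0$ and
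\begin{equation}\label{eq:tight}
\lim_{K\to\infty}\ \sup_{N,\,t}\norm{P_Kf^N(t)}_X=0 .
\end{equation}
Thus Lemma \ref{lem:stab} applies to all pairs $f^N,f^{N'}$ with $R=1$ and one fixed $K$. It
shows that each Fourier coefficient of $f^N$ converges uniformly on $[0,T]$. Together with
\eqref{eq:tight}, this means that $f^N$ converges in $C([0,T];X)$ for every $T$. The
right-hand side of \eqref{eq:sys} is continuous on $A^1$, so the limit $f$ is a solution. By
Fatou's lemma it inherits the estimates of Step 1, and $K=1$ gives \eqref{eq:A} and
\eqref{eq:H}.

\subsubsection*{Step 3: Uniqueness and continuous dependence}
Let $g\in C([0,T];A^1)$ be a solution with the same data. Its range is compact in $A^1$, so
$\theta(P_Kg)\le1-\theta_0$ on $[0,T]$ for some $K$. Lemma \ref{lem:stab} gives $g=f$. A
solution $g\in L^\infty(0,T;A^1)\cap L^1(0,T;A^2)$ has $\partial_tg\in L^1(0,T;A^1)$ by
\eqref{eq:dt}, so it belongs to $C([0,T];A^1)$ as well.

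Finally, let $f_0^N\to f_0$ be any convergent sequence in $X\cap\{\theta<1\}$. Then
$\sup_N\theta(f_0^N)<1$ and $\sup_N\|P_Kf_0^N\|_X\to0$ as $K\to\infty$. The corresponding
solutions satisfy \eqref{eq:tailA} and \eqref{eq:tailH}. Hence Step 2 applies to them, and
they converge in $C([0,T];X)$ to the solution with data $f_0$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection*{Step 1: The size condition implies $\theta_0<1$}
We may assume $f_0\ne0$. Put $s=\frac32+\eps$, $a=\norm{f_0}_{H^{3/2}}$ and
$M=\norm{f_0}_{H^s}$. The number $M\log M+1$ is at least $M$ and at least
$1-e^{-1}>\frac12$, so its square is at least $M/2$. Therefore \eqref{eq:small} gives
\[
a<1,\qquad aM<\eps^2/20 .
\]
Since $k^\eps\ge\frac12(\eps\log k)^2$, comparison with an integral yields
\[
\sum_{k\ge2}k^{-1-\eps}\le\frac2{\eps^2}\sum_{k\ge2}\frac1{k\log^2k}
\le\frac2{\eps^2}\Big(\frac1{2\log^22}+\frac1{\log2}\Big)<\frac5{\eps^2}.
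\]
The coefficients of $f_0$ satisfy $4\pi|u_1|^2\le a^2$ and, by Cauchy--Schwarz,
$4\pi\sum_kk^{3+\eps}|u_k|^2\le aM$. Using Cauchy--Schwarz again,
\[
\theta_0=2|u_1|+2\sum_{k\ge2}k|u_k|
\le\frac1{\sqrt\pi}\Big(a+\frac{\sqrt{5aM}}{\eps}\Big)<\frac3{2\sqrt\pi}<1 .
\]
As $H^s\subset A^1$, Theorem \ref{thm:A} provides a global solution
$f\in C(\bR_+;H^s)\cap L^2(\bR_+;H^{2+\eps})$ that depends continuously on $f_0\in H^s$.

\subsubsection*{Step 2: Regularity in time and uniqueness}
Let $g\in L^\infty(0,T;H^s)$ be any solution. By \eqref{eq:dt} it is Lipschitz in time with
values in $H^{s-1}$. The inequality
$\norm{h}_{H^{s-\alpha}}\le\norm{h}_{H^{s-1}}^\alpha\norm{h}_{H^s}^{1-\alpha}$ then gives
\[
g\in C^{0,\alpha}\big([0,T];H^{s-\alpha}\big),\qquad0<\alpha\le1 .
\]
Taking $\alpha<\eps$ shows that $g\in C([0,T];A^1)$, so $g=f$ if the data agree. Taking
$g=f$ and $\alpha=\frac12-\vartheta$ gives the stated H\"older continuity, because
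$s-\alpha=1+\vartheta+\eps\ge1+\vartheta(\eps+1)$. \qed

\section{Gravity-capillarity driven system \eqref{AD}}\label{sec:cap}

\subsection{Proof of Theorem \ref{thm:Anu}}

Put $\mu_k=1+\nu k^2$. Taking $h=Lf$ in \eqref{eq:symbol}, we find
\begin{equation}\label{eq:sysnu}
\dot u_k+k\mu_ku_k=2k\sum_mm\mu_m\overline{u_m}\,u_{k+m}.
\end{equation}
Polynomial solutions exist as before. Since $\mu_m\le\mu_{k+m}$, inequality \eqref{eq:dt}
holds with $L$ in place of $\Lambda$.

\subsubsection*{Step 1: a priori estimates}
Set $W_k=k\mu_kw_k$ and $n=k+m$. For a polynomial solution,
\[
\frac1p\ddt\sum_kw_k|u_k|^p+\sum_kW_k|u_k|^p
\le\sum_m2m|u_m|\sum_kkw_k\mu_m|u_k|^{p-1}|u_n| .
\]
If $p=1$ and $w$ is nondecreasing, then $kw_k\mu_m\le W_n$. If $p=2$ and
$w_k=k^{2s}\mathbf 1_{k\ge K}$ with $s\ge\frac12$, then $\mu_m\le\mu_n\le(n/k)^2\mu_k$ gives
\[
(kw_k\mu_m)^2\le k^{4s}n^2\mu_k\mu_n\le W_kW_n\qquad(k\ge K).
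\]
In both cases the inner sum is at most $\sum_kW_k|u_k|^p$. So for these weights Lemma
\ref{lem:mono} holds with $kw_k$ replaced by $W_k$. Consequently \eqref{eq:tailA} and
\eqref{eq:tailH} hold with the integrands $\norm{LP_Kf}_{A^1}$ and
$\|L^{1/2}P_Kf\|_{H^s}^2$. The decay rate follows from
$\norm{Lf}_{A^0}\ge(1+\nu)\norm{f}_{A^0}$.

\subsubsection*{Step 2: Passing to the limit and uniqueness}
For two solutions, \eqref{eq:diff} becomes
\[
\ddt\sum_k\frac{|d_k|}k+\sum_k\mu_k|d_k|
\le2\sum_{m<n}m\mu_m\big(|u_m||d_n|+|d_m||v_n|\big)
\le\sum_k\big(\theta(f)+\theta(P_kg)\big)\mu_k|d_k| .
\]
The series are integrable in time because $f,g\in L^1(0,T;A^2)$. Hence Lemma \ref{lem:stab}
holds with the exponent $K\mu_KRt$, and the polynomial solutions $f^N$ converge in
$C([0,T];X)$ exactly as in Section \ref{sec:gravity}. They also converge in $L^1(0,T;A^4)$,
since Step 1 makes $\int_0^T\|P_Kf^N\|_{A^4}\dtau$ uniformly small for large $K$. The bound
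\[
\sum_mm\mu_m|u_m||v_{k+m}|\le\Big(\sum_m\mu_m|u_m|\Big)\sup_nn|v_n|
\]
then lets us pass to the limit in \eqref{eq:sysnu}, and Fatou's lemma gives the estimates.
Uniqueness and continuous dependence follow as in Step 3 of the proof of Theorem
\ref{thm:A}, with $A^4$ in place of $A^2$. \qed

\subsection{Proof of Theorem \ref{thm:H2}}

By Cauchy--Schwarz and $\sum k^{-2}=\pi^2/6$, we have
$\theta_0\le\sqrt{\pi/6}\,\norm{f_0}_{H^2}<\frac12$. Thus Theorem \ref{thm:Anu} applies, and
\eqref{eq:Hnu} with $s=2$ implies the energy inequality. Uniqueness follows from
$H^2\subset A^1$ and $H^{7/2}\subset A^2$. \qed

\appendix

\section{Analytic data}\label{app}

Nothing above depends on this appendix. Let
$\norm{f}_{A^s_\rho}=\sum_{k\in\bZ}|k|^se^{\rho|k|}|\hat f(k)|$. According to
\cite[Theorem 2.1]{GS}, every $f_0\in A^1_1$ gives a unique local solution of \eqref{AD0} in
$L^\infty(0,T;A^1_1)\cap C([0,T];A^1_{1/2})$. The assertion holds for the second space, but
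the first must be dropped: for large data the strip of analyticity can shrink at once.

\begin{prop}
Let $0\ne f_0\in A^1_1$, $R=\norm{f_0}_{A^1_1}$ and $0<T\le1/(4R)$. Then \eqref{AD0} has a
unique solution in $C([0,T];A^1_{1/2})$. If $u_1(0)=2e^3$ and $u_k(0)=k^{-3}e^{-k}$ for
$k\ge2$, then $f(t)\notin A^1_1$ for every $t\in(0,T]$.
\end{prop}

\begin{proof}
\emph{Existence.} Let $f^N$ be the polynomial solutions issued from the partial sums of
$f_0$. We use a time dependent weight, as in \cite{GGPS}. With $\rho=1-Rt\ge\frac34$, $p=1$
and $w_k=ke^{\rho k}$, inequality \eqref{eq:mono} gives
\[
\ddt\|f^N\|_{A^1_\rho}\le\big(\theta(f^N)-1-R\big)\|f^N\|_{A^2_\rho}.
\]
Since $\theta(f^N)\le\|f^N\|_{A^1_\rho}$, this norm never exceeds $R$. So the $f^N$ exist on
$[0,T]$ and are bounded in $A^1_{3/4}$. By \eqref{eq:dt} they are uniformly Lipschitz in
$A^0$. By Arzel\`a--Ascoli, a subsequence converges in $C([0,T];A^1_{1/2})$ to a solution.

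\emph{Uniqueness.} Take two solutions bounded by $B$ in $A^1_{1/2}$, and let
$\sigma=\frac12-Bt$ for $t\le1/(2B)$. Inserting the weight $e^{\sigma k}$ in the derivation
of \eqref{eq:diff} gives
\[
\ddt\sum_ke^{\sigma k}\frac{|d_k|}k+(1+B)\sum_ke^{\sigma k}|d_k|
\le2\sum_{m<n}me^{\sigma n}\big(|u_m||d_n|+|d_m||v_n|\big)
\le\frac{2B}{\sqrt{2\pi}}\sum_ke^{\sigma k}|d_k| .
\]
As $2<\sqrt{2\pi}$, solutions with the same data agree for $t\le1/(2B)$, and we iterate.

\emph{The example.} Here $T\le1$. The Duhamel form of \eqref{eq:sys} preserves nonnegative
coefficients, so the coefficients of each $f^N$, and hence of $f$, are nonnegative. Therefore
$\dot u_k\ge-ku_k+2ku_1u_{k+1}$, and in particular $u_1\ge2e^{3-t}\ge2e^2$. Fix
$t_1\in(0,T]$. For $t\le t_1$ put $\sigma=1+t_1-t\le2$ and
$F_J=\sum_{k\le J}e^{\sigma k}u_k$. Since $2u_1e^{-\sigma}\ge4$,
\[
\dot F_J\ge-2\sum_{k=1}^Jke^{\sigma k}u_k+4\sum_{k=2}^J(k-1)e^{\sigma k}u_k\ge-2e^2u_1 .
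\]
This lower bound does not depend on $J$, while $F_J(0)\to\infty$ as $J\to\infty$. Hence
$\sum_ke^ku_k(t_1)=\infty$.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{AG} D.~Alonso-Or\'an and R.~Granero-Belinch\'on.
A fluid-solid interaction problem in porous media. arXiv:2602.10822, 2026.

\bibitem{BS} J.~L. Bona and R.~Smith.
The initial-value problem for the Korteweg--de Vries equation.
\emph{Philos. Trans. Roy. Soc. London Ser. A}, 278:555--601, 1975.

\bibitem{CCGS} P.~Constantin, D.~C\'ordoba, F.~Gancedo, and R.~M. Strain.
On the global existence for the Muskat problem.
\emph{J. Eur. Math. Soc.}, 15:201--227, 2013.

\bibitem{CL} D.~C\'ordoba and O.~Lazar.
Global well-posedness for the 2D stable Muskat problem in $H^{3/2}$.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 54:1315--1351, 2021.

\bibitem{GGPS} F.~Gancedo, E.~Garc\'ia-Ju\'arez, N.~Patel, and R.~M. Strain.
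On the Muskat problem with viscosity jump: global in time results.
\emph{Adv. Math.}, 345:552--597, 2019.

\bibitem{GS1} R.~Granero-Belinch\'on and S.~Scrobogna.
Asymptotic models for free boundary flow in porous media.
\emph{Phys. D}, 392:1--16, 2019.

\bibitem{GS} R.~Granero-Belinch\'on and S.~Scrobogna.
On an asymptotic model for free boundary Darcy flow in porous media.
\emph{SIAM J. Math. Anal.}, 52:4937--4970, 2020.
Statements and theorem numbers are quoted from arXiv:1810.11798.

\bibitem{Gu} B.~Gustafsson.
On a differential equation arising in a Hele-Shaw flow moving boundary problem.
\emph{Ark. Mat.}, 22:251--268, 1984.

\bibitem{Lin} Y.-L. Lin.
Existence and uniqueness of the Hele-Shaw problem with injection. arXiv:0810.2979, 2008.

\bibitem{S} S.~Scrobogna.
Well-posedness of an asymptotic model for capillarity-driven free boundary Darcy flow in
porous media in the critical Sobolev space.
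\emph{Nonlinear Anal. Real World Appl.}, 60:103308, 2021.

\end{thebibliography}
\end{footnotesize}

\end{document}
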